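\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem*{trotter}{Trotter's theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem{remark}{\sc Remark}

\begin{document}

\title[Drift of critical magnitude: a short proof]{Laplacian with a drift of critical magnitude:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kinzebulatov's theorem on the diffusion equation on the torus with a form-bounded drift of critical magnitude. The semigroup in the Orlicz space is obtained by compactness from the uniqueness of bounded weak solutions of the elliptic equation. We also correct the position of a supremum in the energy inequality.
\end{abstract}

\maketitle

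\section{Introduction and result}

\subsection{Introduction}
This note is about the backward Kolmogorov equation
\begin{equation}
\label{par}
(\partial_t-\Delta+b\cdot\nabla)u=0
\end{equation}
with a drift whose singularities are critical both in order and in magnitude. The model is the Hardy drift $b(x)=\sqrt{\delta}\,\frac{d-2}{2}|x|^{-2}x$ in $\mathbb R^d$, $d\geq3$. The associated diffusion $dX_t=-b(X_t)dt+\sqrt2\,dB_t$ is attracted to the origin, and can reach it in finite time once $\delta$ exceeds $4$, see \cite{BFGM}.

By Hardy's inequality, this drift lies in the class $\mathbf F_\delta$ of form-bounded vector fields, defined below. For an arbitrary $b\in\mathbf F_\delta$ with $\delta<4$, equation \eqref{par} has a semigroup theory in $L^p$, $p>\frac{2}{2-\sqrt\delta}$ \cite{KS}, the stochastic equation has a martingale solution \cite{KiS1}, and there is a Feller semigroup \cite{KiS2}. At $\delta=4$ no exponent $p$ is left. Kinzebulatov \cite[Theorem 1]{Ki} showed that on the torus the semigroup nevertheless exists, in the Orlicz space with gauge function $\cosh-1$. Our purpose is to give a simpler proof of that theorem.

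\begin{remark}[On the earlier proofs]
In \cite{Ki} the drift is regularized, and the solutions $u_n$ of the regularized problems are shown to form a Cauchy sequence. This takes a norm bound obtained by subdividing the time interval, a parabolic gradient bound, and an exponential estimate of $u_n-u_m$ for small times. The limit is then checked to be a semigroup and continued in time. The elliptic equation is treated afterwards, with another test function and an argument on level sets. Cauchy's criterion is also the method used for $\delta=4$ on $\mathbb R^d$ in \cite{KiS2}, and the one described for the local operator in \cite{Ki2}.

We proceed in the opposite order. Uniqueness for the elliptic equation, which is part of the theorem anyway, follows in a few lines from Fatou's lemma. Bounded subsets of $W^{1,2}\cap L^\infty$ are relatively compact in the Orlicz space, so uniqueness forces the regularized resolvents to converge, and Trotter's theorem then gives the semigroup. The parabolic construction described above is thus not needed: we never estimate $u_n-u_m$, and we never restrict or subdivide the time interval.
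\end{remark}

\begin{remark}[On what is borrowed]
The exponential test function, the calculation in the Lemma of Section \ref{proof_sect}, and the idea of multiplying a solution by a large constant come from \cite{Ki}. For the fractional Hardy drift, \cite{Ki2} has analogues of that Lemma, of the a priori bound \eqref{contr} and of elliptic well-posedness. Combining compactness with Trotter's theorem is a familiar scheme. It is used for $\delta<4$ in \cite{KiS2,KiV}, where it rests on De Giorgi's method; see also \cite{QX} for compactness of resolvents with divergence-free drifts. Our observation is that in the Orlicz space this scheme reaches $\delta=4$ and requires no regularity theory for the singular equation.
\end{remark}

\subsection{Main result}
All functions are real-valued and defined on $\Pi^d=\mathbb R^d/\mathbb Z^d$. We write $\langle f\rangle$ for the integral of $f$ over $\Pi^d$, so that $\langle1\rangle=1$, and $\langle f,g\rangle:=\langle fg\rangle$. Set
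$$
\Phi(y):=\cosh y-1,\qquad \|f\|_\Phi:=\inf\{c>0\mid\langle\Phi(f/c)\rangle\leq1\},
$$
and let $L_\Phi$ be the closure of $C^\infty=C^\infty(\Pi^d)$ in the Orlicz space with this norm \cite[Ch.\,8]{AF}. We abbreviate $V:=W^{1,2}\cap L^\infty$.

\begin{definition*}
We write $b\in\mathbf F_\delta$, and call $b\in[L^2]^d$ form-bounded, if for some constant $c_\delta$
\begin{equation}
\label{fb}
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2,\qquad\varphi\in C^\infty.
\end{equation}
An \textit{admissible approximation} of $b$ is a sequence of smooth vector fields $b_n\to b$ in $L^2$ that satisfy \eqref{fb} with the same $\delta$ and $c_\delta$.
\end{definition*}

By Fatou's lemma, \eqref{fb} extends to $\varphi\in W^{1,2}$. Taking $\varphi=1$ gives $\|b\|_2^2\leq c_\delta$. The mollifications $b_n=e^{\varepsilon_n\Delta}b$, $\varepsilon_n\downarrow0$, are admissible: they are averages of translates of $b$, and condition \eqref{fb} is convex in $b$ and invariant under translations.

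For $f\in C^\infty$, let $e^{-t\Lambda(b_n)}f$ denote the classical solution of \eqref{par} with drift $b_n$ and initial value $f$. It is smooth up to $t=0$ and obeys the maximum principle.

\begin{theorem}[{cf.\,\cite[Theorem 1]{Ki}}]
\label{thm1}
Let $b\in\mathbf F_\delta$, $0<\delta\leq4$, let $\{b_n\}$ be an admissible approximation of $b$, and put $\omega:=c_\delta/\sqrt\delta$.

\smallskip

{\rm(\textit{i})} There is a strongly continuous Markov semigroup $e^{-t\Lambda(b)}$ on $L_\Phi$ such that
$$
\|e^{-t\Lambda(b)}f\|_\Phi\leq e^{\omega t}\|f\|_\Phi,\qquad f\in L_\Phi,\quad t\geq0,
$$
and, for $f\in C^\infty$,
$$
e^{-t\Lambda(b_n)}f\to e^{-t\Lambda(b)}f\quad\text{in $L_\Phi$, locally uniformly in $t\geq0$}.
$$
The operator $\Lambda(b)$ is a realization of $-\Delta+b\cdot\nabla$: it is given by this expression, in the sense of distributions, on a core contained in $V$.

\smallskip

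{\rm(\textit{ii})} All admissible approximations of $b$ give the same semigroup.

\smallskip

{\rm(\textit{iii})} If $f\in C^\infty$ and $\mu>\omega$, then $v=(\mu+\Lambda(b))^{-1}f$ is the only element of $V$ such that
\begin{equation}
\label{weak}
\mu\langle v,\varphi\rangle+\langle\nabla v,\nabla\varphi\rangle+\langle b\cdot\nabla v,\varphi\rangle=\langle f,\varphi\rangle\qquad\text{for all }\varphi\in V.
\end{equation}

\smallskip

{\rm(\textit{iv})} Let $u=e^{-t\Lambda(b_n)}f$, $f\in C^\infty$. For a rational $p\geq2$ with odd denominator, put
$$
\mathcal E_p(t):=\langle e^{u^p(t)}\rangle+\frac{4(p-1)}{p}\int_0^t\langle(\nabla u^{\frac p2})^2e^{u^p}\rangle ds,
$$
where $(\nabla u^{\frac p2})^2$ stands for $\frac{p^2}{4}u^{p-2}|\nabla u|^2$. Then, for all $t\geq0$,
\begin{equation}
\label{en1}
\mathcal E_p(t)+2(2-\sqrt\delta)\int_0^t\|\nabla e^{\frac{u^p}{2}}\|_2^2\,ds\leq\langle e^{f^p}\rangle+\omega\int_0^t\langle e^{u^p}\rangle ds,
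\end{equation}
\begin{equation}
\label{en2}
\mathcal E_p(t)\leq e^{\omega t}\langle e^{f^p}\rangle\qquad\text{if }p=2,4,\dots
\end{equation}
In particular, $\frac12\sup_{s\in[0,t]}\mathcal E_p(s)\leq\langle e^{f^p}\rangle$ for even $p$ and $\omega t<\frac12$.
\end{theorem}

By (\textit{i}), $u(t)=e^{-t\Lambda(b)}f$ is the strong solution of the Cauchy problem for \eqref{par} in the semigroup sense. That is, for $f\in D(\Lambda(b))$ it is the $C^1([0,\infty[,L_\Phi)$ solution of $u'+\Lambda(b)u=0$, $u(0)=f$, and for general $f\in L_\Phi$ it is a locally uniform limit of such solutions.

Assertions (\textit{i}) and (\textit{iii}) are stated in \cite{Ki} with $2\omega$ in place of $\omega$, so they are slightly stronger here. Assertion (\textit{iv}) contains a necessary correction, which we explain next.

\subsection{Further remarks}
1.~In both inequalities of \cite[Theorem 1(\textit{iv})]{Ki}, the supremum over $s\in[0,t]$ is applied to $\langle e^{u^p(s)}\rangle$ alone, and the integrals over all of $[0,t]$ are added to it. It has to be applied to the whole left-hand side, with the integrals taken over $[0,s]$. This is what \eqref{en1} and \eqref{en2} provide, and \eqref{en1} is also what the calculation in \cite{Ki} yields.

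Read literally, the printed inequalities fail for $b=0$, $c_\delta=0$, $\delta=4$. Indeed, the supremum is at least $\langle e^{f^p}\rangle$, so the first one fails for $p=2$ and any non-constant $f$. For the second, let $p$ be even, $\langle f\rangle=0$, and
$$
F(y):=\sum_{j\geq1}\frac{p-1}{pj-1}\frac{y^{pj}}{j!},\qquad\text{so that}\quad F''(y)=p(p-1)y^{p-2}e^{y^p}.
$$
The integral term of $\mathcal E_p(t)$ equals $\langle F(f)\rangle-\langle F(u(t))\rangle$ and tends to $\langle F(f)\rangle$ as $t\to\infty$. The printed inequality would therefore give $\langle F(f)\rangle\leq\frac12\langle e^{f^p}\rangle$. Letting $f$ approximate $\pm a$ on two halves of the torus, we would get $F(a)\leq\frac12e^{a^p}$. But for $p=10$ and $a^p=\frac32$, the first four terms of the series give $F(a)>2.25>\frac12e^{3/2}$.

\smallskip

2.~Our proof uses that $b$ is independent of time and that the torus is compact. It does not replace the arguments for time-dependent drifts or for $\mathbb R^d$ in the remarks of \cite{Ki} and in \cite{KiS2}.

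\section{Proof of Theorem \ref{thm1}}
\label{proof_sect}

Besides Rellich's theorem and the classical theory for smooth drifts, we use the following textbook result \cite{T}, \cite[Ch.\,IX, \S2.5]{K}. (For real spaces, complexify.)

\begin{trotter}
Let $e^{-t\Lambda_n}$ be strongly continuous semigroups on a Banach space $X$. Assume that, for all $f\in X$,

$1^\circ)$ $\|e^{-t\Lambda_n}f\|\leq e^{\omega t}\|f\|$ for all $n$ and $t\geq0$;

$2^\circ)$ $\mu(\mu+\Lambda_n)^{-1}f\to f$ as $\mu\to\infty$, uniformly in $n$;

$3^\circ)$ $\lim_n(\mu+\Lambda_n)^{-1}f$ exists for every $\mu>\omega$.

\noindent Then $e^{-t\Lambda_n}$ converge strongly, locally uniformly in $t\geq0$, to a strongly continuous semigroup $e^{-t\Lambda}$, and the limit in $3^\circ)$ is $(\mu+\Lambda)^{-1}f$.
\end{trotter}

Since $1^\circ)$ implies $\|(\mu+\Lambda_n)^{-1}\|\leq(\mu-\omega)^{-1}$, it is enough to check $2^\circ)$ and $3^\circ)$ on a dense set.

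The power series of $\Phi$ shows that $\Phi(\theta y)\leq\theta^2\Phi(y)$ for $|\theta|\leq1$. This has two consequences.

\smallskip

(A) \textit{If $\langle\cosh w\rangle\leq2K$ with $K\geq1$, then $\|w\|_\Phi\leq K$.} Indeed, $\langle\Phi(w/K)\rangle\leq K^{-2}(2K-1)\leq1$.

\smallskip

(B) \textit{If $\|w\|_\infty\leq M$ with $M$ fixed and $\|w\|_2\to0$, then $\|w\|_\Phi\to0$.} Indeed, $\langle\Phi(w/c)\rangle\leq M^{-2}\Phi(M/c)\|w\|_2^2$ for every $c>0$.

\smallskip

The form-bound enters through one inequality.

\begin{lemma*}
If $b$ satisfies \eqref{fb} and $h\in V$, then
\begin{equation}
\label{key}
\langle\nabla h,\nabla e^h\rangle+\langle b\cdot\nabla h,e^h\rangle\geq2(2-\sqrt\delta)\|\nabla e^{\frac h2}\|_2^2-\omega\langle e^h\rangle.
\end{equation}
\end{lemma*}

\begin{proof}
Put $\psi:=e^{h/2}\in V$. The left-hand side equals $4\|\nabla\psi\|_2^2+2\langle b\psi,\nabla\psi\rangle$, and by \eqref{fb}
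\[
2|\langle b\psi,\nabla\psi\rangle|\leq\frac1{\sqrt\delta}\|b\psi\|_2^2+\sqrt\delta\,\|\nabla\psi\|_2^2\leq2\sqrt\delta\,\|\nabla\psi\|_2^2+\omega\|\psi\|_2^2.\qedhere
\]
\end{proof}

\medskip

(\textit{iv}) Let $G\in C^2(\mathbb R)$. The function $h=G(u)$ satisfies
$$
(\partial_t-\Delta+b_n\cdot\nabla)h=-G''(u)|\nabla u|^2.
$$
Multiplying by $e^h$, integrating, and applying \eqref{key} to $b_n$, we find
\begin{equation}
\label{diff}
\frac{d}{dt}\langle e^h\rangle+\langle G''(u)|\nabla u|^2e^h\rangle+2(2-\sqrt\delta)\|\nabla e^{\frac h2}\|_2^2\leq\omega\langle e^h\rangle.
\end{equation}
For $G(y)=y^p$, integration in time gives \eqref{en1}. If $p$ is even, then $\langle e^h\rangle\leq\mathcal E_p$, so \eqref{diff} gives $\mathcal E_p'\leq\omega\mathcal E_p$, and \eqref{en2} follows.

\medskip

(\textit{iii}, uniqueness) Let $w\in V$ be the difference of two solutions of \eqref{weak}. For every $k>0$, the function $h=kw$ solves \eqref{weak} with $f=0$. Taking $\varphi=e^h\in V$ and using \eqref{key} with $\delta\leq4$, we get
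$$
\langle(\mu kw-\omega)e^{kw}\rangle\leq0.
$$
The function $y\mapsto(\mu y-\omega)e^y$ is bounded below on $\mathbb R$ and tends to $+\infty$ as $y\to+\infty$. Letting $k\to\infty$, we conclude by Fatou's lemma that $\{w>0\}$ has measure zero. The same applies to $-w$, so $w=0$.

\medskip

(\textit{i})--(\textit{iii}) We verify the conditions of Trotter's theorem in $X=L_\Phi$ for $\Lambda_n=\Lambda(b_n)$. Fix $f\in C^\infty$.

\smallskip

Step 1.~Inequality \eqref{diff} with $G(y)=\pm y$ gives $\langle e^{\pm u(t)}\rangle\leq e^{\omega t}\langle e^{\pm f}\rangle$. If $\|f\|_\Phi\leq1$, then adding these two bounds yields $\langle\cosh u(t)\rangle\leq e^{\omega t}\langle\cosh f\rangle\leq2e^{\omega t}$. By (A) and linearity,
\begin{equation}
\label{contr}
\|e^{-t\Lambda(b_n)}f\|_\Phi\leq e^{\omega t}\|f\|_\Phi.
\end{equation}
Orbits of smooth functions are continuous in $L^\infty$, hence in $L_\Phi$. So $e^{-t\Lambda(b_n)}$ extends to a strongly continuous semigroup on $L_\Phi$, and $1^\circ)$ holds.

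\smallskip

Step 2.~For $\mu>\omega$, the function $v_n:=(\mu+\Lambda(b_n))^{-1}f$ is the smooth solution of $(\mu-\Delta+b_n\cdot\nabla)v_n=f$. Put $z:=\mu v_n$. Then $\|z\|_\infty\leq\|f\|_\infty$ by the maximum principle, and $\mu(z-f)-\Delta z+b_n\cdot\nabla z=0$. Testing with $z-f$ and using $\|b_n\|_2^2\leq c_\delta$, we obtain
$$
\mu\|z-f\|_2^2+\|\nabla z\|_2^2=\langle\nabla z,\nabla f-(z-f)b_n\rangle\leq C\|\nabla z\|_2,
$$
where $C:=\|\nabla f\|_2+2\sqrt{c_\delta}\,\|f\|_\infty$. Hence
\begin{equation}
\label{l2}
\mu\|\nabla v_n\|_2\leq C,\qquad\|\mu v_n-f\|_2^2\leq C^2/\mu.
\end{equation}
The second bound and (B) give $2^\circ)$.

\smallskip

Step 3.~Fix $\mu>\omega$. By Step 2, $\{v_n\}$ is bounded in $W^{1,2}$ and in $L^\infty$. By Rellich's theorem, every subsequence has a further subsequence that converges to some $v\in V$, weakly in $W^{1,2}$ and strongly in $L^2$. For $\varphi\in V$ we have $b_n\varphi\to b\varphi$ in $L^2$, so we can pass to the limit in
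$$
\mu\langle v_n,\varphi\rangle+\langle\nabla v_n,\nabla\varphi\rangle+\langle\nabla v_n,b_n\varphi\rangle=\langle f,\varphi\rangle.
$$
Thus $v$ solves \eqref{weak}. By uniqueness, the whole sequence $v_n$ converges to $v$ in $L^2$, and by (B) it converges in $L_\Phi$. This is $3^\circ)$.

\smallskip

Trotter's theorem now provides the semigroup $e^{-t\Lambda(b)}$ and the convergence in (\textit{i}); the norm bound is inherited from \eqref{contr}. It also gives $(\mu+\Lambda(b))^{-1}f=v$, which proves (\textit{iii}). Problem \eqref{weak} does not involve $\{b_n\}$, and a semigroup is determined by the values of its resolvent on a dense set, so (\textit{ii}) follows. The subspace $(\mu+\Lambda(b))^{-1}C^\infty\subset V$ is a core of $\Lambda(b)$ because $C^\infty$ is dense, and on it $\Lambda(b)v=f-\mu v=-\Delta v+b\cdot\nabla v$ by \eqref{weak}.

Finally, the regularized semigroups fix constants and preserve the non-negativity of smooth functions, hence so does their limit. If $0\leq f\in L_\Phi$ and smooth $g_j\to f$ in $L_\Phi$, then the positive smooth functions $(g_j^2+j^{-2})^{1/2}$ also tend to $f$, so $e^{-t\Lambda(b)}f\geq0$. The semigroup is therefore Markov. \hfill$\square$

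\end{document}
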